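\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,geometry}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\rmH{{\rm H}}
\def\Q{\mathcal Q}
\def\M{\mathcal M}
\def\E{\mathcal E}
\def\div{{\rm div}}
\def\proof{\noindent{\textbf{Proof. }}}
\def\QED{\hfill {$\square$}\goodbreak \medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Uniqueness of extremals for Hardy--Sobolev inequalities\\ with mixed radial and cylindrical weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract.}
We classify the extremals of Hardy--Sobolev inequalities whose weights are products of powers of the distances to a point and to a subspace through it. In the Hilbertian case, and in an explicit range of exponents, the extremal is unique up to dilations and constant factors, it is nondegenerate, and the inequality is quantitatively stable. No reduction to an ordinary differential equation is available. We replace Sturm's oscillation theory by two inequalities for functions of a pair of points.}

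\section{Introduction}

Let $d>k\ge1$ be integers and write $z=(x,y)\in\R^{d-k}\times\R^k$. We put $\rmH_t=\frac{d-2+t}{2}$, take exponents such that
\begin{equation}\label{eq:adm}
k+a>0,\qquad b<2\rmH_a,\qquad q>2,\qquad q\rmH_{a-b+\gamma}>d-k,
\end{equation}
and set $s=d+a-q\rmH_{a-b+\gamma}$. This paper concerns the dilation-invariant problem
\begin{equation}\label{eq:S}
S_{a,b,\gamma}(q)=\inf_{u\in\mathcal D\setminus\{0\}}
\frac{\displaystyle\int_{\R^d}|y|^a|z|^{-b}|\nabla u|^2\,dz}
{\Big(\displaystyle\int_{\R^d}|y|^{a-s}|z|^{-\gamma\frac q2}|u|^q\,dz\Big)^{\frac2q}},
\end{equation}
where $\mathcal D$ is the completion of $C^\infty_c(\R^d)$ in the norm $\|\cdot\|_{\mathcal D}$ defined by the numerator.

Cora, Musina and Nazarov \cite{CMN} proved that $S_{a,b,\gamma}(q)>0$ if and only if
\begin{equation}\label{eq:pos}
(d-2)q\le 2d,\qquad \gamma\ge b,
\end{equation}
and gave conditions under which the infimum is achieved. Their paper also treats the $L^p$ analogue of \eqref{eq:S}. We address the question that comes next: how many extremals are there? The available answers are the following.

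\medskip
\noindent$-$ \textit{Purely spherical weights} ($a=s=0$). For $b\ge0$ the extremals are radial and explicit \cite{Lieb,CC,Te}. The exact range of radial symmetry was found in \cite{DEL}.

\medskip
\noindent$-$ \textit{Purely cylindrical weights} ($b=\gamma=0$). The case $a=0$, $s=1$ was solved explicitly in \cite{MFS}. Mancini and Sandeep \cite{MS} proved uniqueness of positive cylindrically symmetric solutions, with a restriction on the exponents if $d-k=1$. They transfer the equation to hyperbolic space, where solutions are radial. Nondegeneracy and stability were then obtained in \cite{GS,BGKM}.

\medskip
\noindent$-$ \textit{Mixed weights.} Besides \cite{CMN}, see \cite{LY,BC} for validity, existence and symmetry when $k=d-1$. We know of no uniqueness theorem for non-radial extremals in this setting.

\medskip
In the first two cases a large symmetry group leads to an ordinary differential equation. With mixed weights, even a cylindrically symmetric extremal $u(|x|,|y|)$ solves a partial differential equation in two variables. We treat this equation under the assumptions
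\begin{equation}\label{eq:main}
k+a\ge1,\qquad b\ge0,\qquad \gamma>0,\qquad s\ge0.
\end{equation}
The last one says that, along $\{y=0\}$, the weight in the denominator of \eqref{eq:S} is at least as singular as the weight in the numerator. We denote by $S^{\rm cyl}_{a,b,\gamma}(q)$ the infimum in \eqref{eq:S} among cylindrically symmetric functions.

\begin{Theorem}\label{T:1}
Let \eqref{eq:adm}, \eqref{eq:pos} and \eqref{eq:main} hold.
\begin{itemize}
\item[$i)$] $S^{\rm cyl}_{a,b,\gamma}(q)$ is achieved by a positive function $U$. Its extremals are exactly the nonzero elements of
$$\mathcal Z=\{cU(\lambda\,\cdot)~|~c\in\R,~\lambda>0\}.$$
\item[$ii)$] The function $|z|^{-b/2}U$ is nonincreasing in $|x|$ and in $|y|$. One can normalize $U$ so that $U(z)=|z|^{-2\rmH_{a-b}}U(z/|z|^2)$ and
$$-\div(|y|^a|z|^{-b}\nabla U)=|y|^{a-s}|z|^{-\gamma\frac q2}U^{q-1}.$$
\item[$iii)$] With this normalization, every cylindrically symmetric solution $h\in\mathcal D$ of
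\begin{equation}\label{eq:lin}
-\div(|y|^a|z|^{-b}\nabla h)=(q-1)|y|^{a-s}|z|^{-\gamma\frac q2}U^{q-2}h
\end{equation}
is a multiple of $z\cdot\nabla U+\rmH_{a-b}U$.
\end{itemize}
\end{Theorem}

In the next two theorems no symmetry is imposed.

\begin{Theorem}\label{T:2}
In addition to the hypotheses of Theorem \ref{T:1}, assume either that $a=0$, or that $2-k<a<0$ and $q\rmH_{\gamma-b}\le d$. Then
\begin{itemize}
\item[$i)$] the extremals for $S_{a,b,\gamma}(q)$ are exactly the nonzero elements of $\mathcal Z$;
\item[$ii)$] every solution $h\in\mathcal D$ of \eqref{eq:lin} is a multiple of $z\cdot\nabla U+\rmH_{a-b}U$;
\item[$iii)$] there exists $c>0$ such that, for all $u\in\mathcal D$,
$$\|u\|_{\mathcal D}^2-S_{a,b,\gamma}(q)\Big(\int_{\R^d}|y|^{a-s}|z|^{-\gamma\frac q2}|u|^q\,dz\Big)^{\frac2q}\ge c\,{\rm dist}_{\mathcal D}(u,\mathcal Z)^2 .$$
\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T:3}
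In addition to the hypotheses of Theorem \ref{T:1}, assume $k=1$ and $a\ge1$. Then the extremals for $S_{a,b,\gamma}(q)$ are exactly the functions $u\,{\bf 1}_{\{\pm y>0\}}$ with $u\in\mathcal Z\setminus\{0\}$.
\end{Theorem}

Some of the restrictions cannot be dropped. If $\gamma=b=0$, translations in $x$ produce further extremals. If $\gamma=b<0$ and $q$ is subcritical, there are no extremals \cite[Theorem 1.4]{CMN}. We make no claim about $s<0$, about $k+a<1$, about the $L^p$ problem with $p\ne2$, or about positive solutions of higher Morse index.

\medskip
The proof of Theorem \ref{T:1} has three steps. Put $v=|z|^{-b/2}U$, regarded as a function of $(r,\rho)=(|x|,|y|)$.

First we prove that $v$ is log-supermodular, that is, $\partial_r\partial_\rho\log v\ge0$. This is a maximum principle in doubled variables. Its zero order term has the wrong sign. We control this term, for every $q>2$, by a two-point Poincar\'e inequality that holds because $v$ has Morse index one.

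It follows that the potential of the linearized operator is supermodular. A Perron--Frobenius argument on antisymmetric functions of two points then shows that the second eigenvalue is simple. Since dilations already provide a second eigenfunction, this is nondegeneracy.

Finally, we deform $s$ to $0$, where the solution is radial.

Several ideas are borrowed. Multi-point maximum principles go back to Korevaar \cite{Ko}, and log-supermodularity is the lattice condition of \cite{FKG}. The use of even and odd parts of duplicated variables comes from correlation inequalities \cite{Gi}. Lemma \ref{L:ES} relies on the Efron--Stein inequality \cite{ES}. Antisymmetrization is the classical way to study second eigenvalues in one dimension \cite{GK}, and monotone second eigenfunctions of order preserving dynamics appear in \cite{Na,AB}. Continuation of solutions of index one is used as in \cite{Lin,FL}.

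\medskip
Section \ref{S:pre} reformulates the problem on a quadrant and collects preliminary facts. The two-point inequalities are in Section \ref{S:two}. Theorem \ref{T:1} is proved in Section \ref{S:T1}, and Theorems \ref{T:2} and \ref{T:3} in Section \ref{S:T23}. Appendix \ref{A} gives examples, including one on the Heisenberg group. The letter $c$ stands for positive constants that may change from line to line.

\section{The problem on a quadrant}\label{S:pre}

In Sections \ref{S:pre}--\ref{S:T1}, $\mu,\alpha\ge0$ are real numbers with $D:=\mu+\alpha+2>2$. We put $\rmH=\frac{D-2}2$ and assume
\begin{equation}\label{eq:par}
s,\sigma\ge0,\qquad s+\sigma<2,\qquad s<\alpha+1,\qquad 0\le\beta<\rmH^2,\qquad \sigma+\beta>0 .
\end{equation}
We define $q=(D-s-\sigma)/\rmH>2$ and $\nu=\sqrt{\rmH^2-\beta}$. On $\Q=(0,\infty)^2\ni\zeta=(r,\rho)$ let
$$dm=r^\mu\rho^\alpha dr\,d\rho,\qquad \Delta_m=\partial_r^2+\tfrac\mu r\partial_r+\partial_\rho^2+\tfrac\alpha\rho\partial_\rho,\qquad V=\beta|\zeta|^{-2},\qquad K=\rho^{-s}|\zeta|^{-\sigma}.$$

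We also use the variables $(t,\phi)\in\R\times I$, where $I=(0,\frac\pi2)$. We identify a function $v$ on $\Q$ with
$$w(t,\phi)=e^{\rmH t}v(e^t\cos\phi,e^t\sin\phi),$$
so that dilations become translations in $t$. Put $d\omega=\cos^\mu\phi\,\sin^\alpha\phi\,d\phi$ and $g_s=\sin^{-s}\phi\ge1$. Integrals on $\Q$ are taken with respect to $m$, and integrals on $\R\times I$ with respect to $dt\,d\omega$. Then
$$\|v\|^2:=\int(|\nabla v|^2-Vv^2)=\int(w_t^2+w_\phi^2+\nu^2w^2),\qquad \int K|v|^q=\int g_s|w|^q .$$
Let $X$ be the completion in this norm of the Lipschitz functions with compact support in $\overline\Q$. Its scalar product is $\langle\cdot,\cdot\rangle$. By Hardy's inequality, $\|v\|^2$ is equivalent to $\int|\nabla v|^2$. We study
\begin{equation}\label{eq:model}
\inf_{v\in X\setminus\{0\}}\ \|v\|^2\Big(\int K|v|^q\Big)^{-2/q}.
\end{equation}
For nonnegative functions the normalized Euler--Lagrange equation, understood weakly in $X$, is
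\begin{equation}\label{eq:EL}
-\Delta_mv-Vv=Kv^{q-1},\qquad\text{that is,}\qquad -w_{tt}+Pw+\nu^2w=g_sw^{q-1}.
\end{equation}
Here $P=-\partial_\phi^2-(\alpha\cot\phi-\mu\tan\phi)\partial_\phi$ is the Jacobi operator. Its eigenvalues are $2j(2j+D-2)$, $j\ge0$. Its normalized eigenfunctions are polynomials in $\cos2\phi$ whose sup norms grow polynomially in $j$.

\begin{Theorem}\label{T:model}
Under \eqref{eq:par}, problem \eqref{eq:model} has a minimizer, which is unique up to dilations and constant factors. If it is normalized to be a positive solution $v$ of \eqref{eq:EL}, then the kernel in $X$ of the linearized equation is spanned by $\zeta\cdot\nabla v+\rmH v$.
\end{Theorem}

Let $\M\subset X$ be the closed cone of nonnegative functions that are nonincreasing in $r$ and in $\rho$. Define $v^*\in\M$ by rearranging $|v|$ decreasingly, first in $r$ and then in $\rho$, with respect to $r^\mu dr$ and $\rho^\alpha d\rho$. As for the double Steiner symmetrization in \cite{SSW},
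\begin{equation}\label{eq:rearr}
\int|\nabla v^*|^2\le\int|\nabla v|^2,\qquad \int V(v^*)^2\ge\int Vv^2,\qquad\int K(v^*)^q\ge\int K|v|^q .
\end{equation}
Indeed, at each step one derivative is handled by the one-dimensional P\'olya--Szeg\H o inequality, which holds because $\mu,\alpha\ge0$ (see \cite{CR}). The other is handled by the $L^2$ nonexpansivity of rearrangements. The last two inequalities are those of Hardy and Littlewood. Since $\sigma+\beta>0$, one of $V,K$ is strictly decreasing in each variable, so equality in both forces $|v|=v^*$.

\begin{Lemma}\label{L:comp}
There is $\Theta\in L^q(I,g_s\,d\omega)$ such that
\begin{equation}\label{eq:dom}
w(t,\phi)\le\Theta(\phi)\,\|w\|_{H^1((t-1,t)\times I)}\qquad\text{for all $v\in\M$.}
\end{equation}
The infimum \eqref{eq:model} is positive. Every normalized minimizing sequence in $\M$ has, up to dilations, a subsequence that converges in $X$.
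\end{Lemma}

\proof
The usual radial estimate gives $|f|\le c\sin^{-\alpha_0}\phi\,\cos^{-\mu_0}\phi\,\|f\|_{H^1(I,\omega)}$ whenever $\alpha_0>\max\{0,\frac{\alpha-1}2\}$ and $\mu_0>\max\{0,\frac{\mu-1}2\}$. Since $q\rmH\le D-s$ and $q>2$,
$$q\,\tfrac{\alpha-1}2=q\rmH-q\,\tfrac{\mu+1}2<\alpha+1-s,\qquad q\,\tfrac{\mu-1}2=q\rmH-q\,\tfrac{\alpha+1}2<\mu+1 .$$
So we can choose $\alpha_0,\mu_0$ such that $\sin^{-\alpha_0}\phi\,\cos^{-\mu_0}\phi\in L^q(I,g_s\,d\omega)$. A function $v\in\M$ is nonincreasing along rays, that is,
\begin{equation}\label{eq:ray}
w(t,\phi)\le e^{\rmH(t-t')}w(t',\phi)\qquad\text{for $t'<t$.}
\end{equation}
Averaging over $t'\in(t-1,t)$ gives \eqref{eq:dom}.

Let $m_j$ be the integral of $g_sw^q$ over $(j,j+1)\times I$. By \eqref{eq:dom} we have $\sum m_j^{2/q}\le c\|v\|^2$, hence
$$\sum m_j\le c\,(\sup m_j)^{1-2/q}\|v\|^2\le c\|v\|^q.$$
Together with \eqref{eq:rearr}, this shows that the infimum is positive. It also shows that a normalized minimizing sequence in $\M$ has $m_0\ge c$ after a dilation. By \eqref{eq:dom} and dominated convergence, its weak limit is not zero. The Brezis--Lieb lemma then gives strong convergence.
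\QED

The radial estimate also shows that $H^1(I,\omega)$ is compactly embedded in $L^2(I,g_s\,d\omega)$. Hence, on $\R\times I$ and for every $\delta>0$,
\begin{equation}\label{eq:small}
\int g_sf^2\le\delta\|f\|^2+c(\delta)\int f^2 .
\end{equation}

Nontrivial solutions $v\in\M$ of \eqref{eq:EL} are positive and real analytic in $\Q$. For such a solution we put
$$W=Kv^{q-2},\qquad \mathcal V=V+(q-1)W,\qquad \E(f)=\int(|\nabla f|^2-\mathcal Vf^2).$$
We call $v$ a {\it ground state} if $w$ is even in $t$ and
\begin{equation}\label{eq:index}
\E(f)\ge0\qquad\text{for all $f\in X$ such that }\ \langle v,f\rangle=\int Wvf=0 .
\end{equation}
A ground state is not required to be a minimizer.

\begin{Lemma}\label{L:min}
Up to a dilation and a constant factor, every minimizer of \eqref{eq:model} is a ground state.
\end{Lemma}

\proof
A minimizer has constant sign, because $\|v\|^2=\|v_+\|^2+\|v_-\|^2$ and $q>2$. If $v\ge0$, then $v\in\M$ by the equality case of \eqref{eq:rearr}. A multiple of $v$ solves \eqref{eq:EL}, and \eqref{eq:index} is the second variation. Translate $w$ so that $\{t=0\}$ bisects $\int g_sw^q$. The even extensions of the two halves of $w$ are again minimizers. By analyticity they coincide with $w$.
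\QED

\begin{Lemma}\label{L:asy}
Let $v\in\M$ be a nontrivial solution of \eqref{eq:EL} with $w$ even in $t$. Then $w$ is bounded, $w_t\in X$, and $e^{\nu|t|}w(t,\phi)$ tends to a positive constant as $|t|\to\infty$, uniformly in $\phi$.
\end{Lemma}

\proof
The Brezis--Kato and Moser iterations use only truncations and the Sobolev inequality of Lemma \ref{L:comp}. They give $w\in L^\infty$. With cut-off functions depending on $t$ alone, they then bound $\sup_{|t-t_0|<1}w$ by the $L^q(g_s)$ norm of $w$ on $\{|t-t_0|<2\}$. Thus $w\to0$ uniformly as $|t|\to\infty$. A difference quotient $f$ of $w$ in $t$ satisfies $\|f\|^2\le c\int g_sf^2$, so $w_t\in X$ by \eqref{eq:small}.

Since $s<\min\{2,\alpha+1\}$, direct integration gives a bounded $\Psi_0\in H^1(I,\omega)$, with $\Psi_0'=O(\phi^{1-s})$, such that $g_s-P\Psi_0$ is constant. Hence, for each $\lambda>0$, the function $(P+\lambda)^{-1}g_s$ lies between two positive constants.

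Fix $\kappa<\nu$ with $\kappa':=(q-1)\kappa>\nu$, and let $\Psi=(P+\nu^2-\kappa^2)^{-1}g_s$. For large $T$, the operator $-\partial_t^2+P+\nu^2-g_sw^{q-2}$ is coercive on $\{t>T\}$, and $e^{-\kappa t}\Psi$ is a supersolution there. By comparison, $w\le ce^{-\kappa|t|}$.

Put $\Lambda=(P+\nu^2)^{1/2}$ and $f=g_sw^{q-1}\le c\,g_se^{-\kappa'|t|}$. Then
$$w(t,\cdot)=\int_\R(2\Lambda)^{-1}e^{-|t-t'|\Lambda}f(t',\cdot)\,dt' .$$
The operators $(2\Lambda)^{-1}e^{-|\tau|\Lambda}$ preserve positivity, and their integral over $\tau\in\R$ is $\Lambda^{-2}$. So the region $|t-t'|\le1$ contributes at most $ce^{-\kappa'|t|}\Lambda^{-2}g_s=O(e^{-\kappa'|t|})$. For $\tau\ge1$, the eigenfunction expansion shows that the kernel of $(2\Lambda)^{-1}e^{-\tau\Lambda}$ equals
$$\frac{e^{-\nu\tau}}{2\nu\,\omega(I)}\big(1+O(e^{-c\tau})\big)$$
uniformly on $I\times I$. By dominated convergence, $e^{\nu t}w\to(2\nu\,\omega(I))^{-1}\int e^{\nu t'}f>0$ uniformly as $t\to+\infty$.
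\QED

In particular, $w_t$ is a nontrivial solution of the linearized equation. It corresponds to $\zeta\cdot\nabla v+\rmH v$.

Let $X_r$ be the completion of the Lipschitz functions with compact support in $\overline\Q\setminus\{r=0\}$, in the norm given by $\|f\|^2+\mu\int r^{-2}f^2$. Define $X_\rho$ in the same way, with $\rho,\alpha$ in place of $r,\mu$.

\begin{Lemma}\label{L:picone}
Let $v$ be a ground state. There are positive functions $R_1,R_2$ on $\Q$ such that
$$\E(f)+\mu\int\frac{f^2}{r^2}\ge\int R_1f^2\quad\text{on $X_r$},\qquad \E(f)+\alpha\int\frac{f^2}{\rho^2}\ge\int R_2f^2\quad\text{on $X_\rho$}.$$
\end{Lemma}

\proof
Put $\eta=-v_r\ge0$. By difference quotients in $r$, Lemma \ref{L:asy} and \eqref{eq:small}, $\eta$ is locally in $H^1$ on $\overline\Q\setminus\{r=0\}$ and weakly solves there
$$-\Delta_m\eta+\mu r^{-2}\eta-\mathcal V\eta=-V_rv-K_rv^{q-1}=:J.$$
We have $J>0$ in $\Q$ because $\sigma+\beta>0$. Hence $\eta>0$ in $\Q$. For $f$ in the dense class defining $X_r$, test with $f^2/(\eta+\delta)$ and let $\delta\to0$. This gives the first inequality with $R_1=J/\eta$, and it extends to $X_r$ by Fatou's lemma. For the second inequality use $-v_\rho$.
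\QED

\section{Two-point inequalities and nondegeneracy}\label{S:two}

In this section $v$ is a ground state and $\eps=q-2$. Points of $\Q^2$ are written $(\zeta,\zeta')=((r,\rho),(r',\rho'))$, and integrals on $\Q^2$ are taken with respect to $m\otimes m$. Let $\mathcal H=H^1(\Q^2,m\otimes m)$ be the closure of the Lipschitz functions with compact support in $\overline\Q{}^2$.

The map $\pi_r$ exchanging $r$ with $r'$, and the map $\pi_\rho$ exchanging $\rho$ with $\rho'$, are isometries of $\mathcal H$. We call $F$ {\it antisymmetric} if $F(\zeta',\zeta)=-F(\zeta,\zeta')$. On the set
$$\Omega=\{r>r',~\rho<\rho'\}$$
we put $\zeta_-=(r',\rho)$ and $\zeta_+=(r,\rho')$, so that $\pi_r(\zeta,\zeta')=(\zeta_-,\zeta_+)$. For a function $f$ on $\Q$ we define
$$\square f=f(\zeta_-)+f(\zeta_+)-f(\zeta)-f(\zeta').$$
This is the integral of $f_{r\rho}$ over the rectangle with these four vertices. In particular $\square\log K\ge0$ and $\square V\ge0$, and $\square V>0$ if $\beta>0$. Finally, we set $W_\wedge=\min\{W(\zeta),W(\zeta')\}$ and
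$${\bf E}_0(F,G)=\int\nabla F\cdot\nabla G-\big((V+W)(\zeta)+(V+W)(\zeta')\big)FG .$$

\begin{Lemma}\label{L:ES}
If $F\in\mathcal H$ is antisymmetric, then ${\bf E}_0(F,F)\ge\eps\int W_\wedge F^2$. The same inequality holds for every $F\in\mathcal H$ that vanishes outside $\Omega$.
\end{Lemma}

\proof
The form $\|f\|^2-\int Wf^2$ does not change when a multiple of $v$ is added to $f$. So \eqref{eq:index} gives
\begin{equation}\label{eq:poinc}
\|f\|^2-\int Wf^2\ge\eps\min_{l\in\R}\int W(f-lv)^2\qquad\text{for all $f\in X$.}
\end{equation}
For $l>0$ let $A_l=\{W>l\}$. Then $v\in L^2(A_l)$, since $\int Wv^2<\infty$. Let $\Pi_l$ be the orthogonal projection of $L^2(A_l)$ onto $\R v$. We apply \eqref{eq:poinc} in each of the two variables, bound $W$ from below by $W_\wedge$, and use
$$W_\wedge=\int_0^\infty{\bf 1}_{A_l}(\zeta){\bf 1}_{A_l}(\zeta')\,dl.$$
With norms taken in $L^2(A_l\times A_l)$, we obtain
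$$\begin{aligned}
{\bf E}_0(F,F)&\ge\eps\int_0^\infty\Big(\|F-(\Pi_l\otimes1)F\|^2+\|F-(1\otimes\Pi_l)F\|^2\Big)dl\\
&\ge\eps\int_0^\infty\|F-(\Pi_l\otimes\Pi_l)F\|^2\,dl .
\end{aligned}$$
The second inequality holds for any two commuting orthogonal projections. By antisymmetry $(\Pi_l\otimes\Pi_l)F=0$, and the first claim follows. For the second, apply the first to $F(\zeta,\zeta')-F(\zeta',\zeta)$, whose two terms live on disjoint sets.
\QED

\begin{Proposition}\label{P:lsm}
We have $\square\log v\ge0$ and $\square\mathcal V>0$ on $\Omega$.
\end{Proposition}

\proof
Let $Z=v(\zeta)v(\zeta')$ and $\tau=(Z\circ\pi_r)/Z$. The first claim is that $\tau\ge1$ on $\Omega$.

\paragraph{Step 1: the potential.}
Since $\square\log K\ge0$ and $W$ is nonincreasing in each variable,
$$W(\zeta_-)W(\zeta_+)\ge\tau^\eps\, W(\zeta)W(\zeta'),\qquad W(\zeta_-)\ge\max\{W(\zeta),W(\zeta')\}.$$
If $\tau\le1$, the function $l\mapsto l+\tau^\eps W(\zeta)W(\zeta')/l$ is increasing for $l\ge\max\{W(\zeta),W(\zeta')\}$. Hence
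\begin{equation}\label{eq:defect}
\square W\ge-(1-\tau^\eps)W_\wedge\qquad\text{where $\tau\le1$.}
\end{equation}
Where $\tau\ge1$ we have instead
$$\square W\ge\frac{(W(\zeta_-)-W(\zeta))(W(\zeta_-)-W(\zeta'))}{W(\zeta_-)}\ge0,$$
and the last inequality is strict if $\sigma>0$. As $\sigma+\beta>0$, the second claim follows from the first.

\paragraph{Step 2: behavior at infinity.}
We show that $\liminf\tau\ge1$ as $(\zeta,\zeta')\to\infty$ in $\Omega$. By Lemma \ref{L:asy}, $|\zeta|^{\rmH+\nu}v(\zeta)$ has a positive limit at infinity. Along a subsequence, one of the following cases occurs.

If $\zeta_-\to\infty$, all four points go to infinity, and it suffices to note that $|\zeta_-||\zeta_+|\le|\zeta||\zeta'|$.

If $\zeta_-$ and $\rho'$ are bounded and $r\to\infty$, then $v(\zeta_+)/v(\zeta)\to1$, while $v(\zeta_-)\ge v(\zeta')$. The case where $\zeta_-$ and $r$ are bounded and $\rho'\to\infty$ is symmetric.

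If $\zeta_-$ is bounded and $r,\rho'\to\infty$, then $v(\zeta_-)\ge c$ and $\tau\ge c\,(|\zeta||\zeta'|/|\zeta_+|)^{\rmH+\nu}\to\infty$.

\paragraph{Step 3: a barrier.}
The function $Z$ need not be square integrable, so we truncate by means of a dilate of $v$. Choose $T$ with $e^{\eps\nu T}>1+\eps$, and let $Y$ be the solution of \eqref{eq:EL} corresponding to $w(t-T,\phi)$. By Lemma \ref{L:asy} and \eqref{eq:ray}, and since $v$ is positive and monotone, $Y/v$ lies between two positive constants. Moreover, $(Y/v)^\eps\ge1+\eps$ for $|\zeta|\ge R$, if $R$ is large. Put $\Phi=Y(\zeta)v(\zeta')$. For any nonnegative $G\in\mathcal H$ with bounded support,
\begin{equation}\label{eq:barrier}
{\bf E}_0(\Phi,G)=\int W(\zeta)\Big(\frac{Y^\eps}{v^\eps}(\zeta)-1\Big)\Phi G\ \ge\ \eps\int W_\wedge\Phi G-(1+\eps)\int_{|\zeta|<R}W(\zeta)\Phi G .
\end{equation}

\paragraph{Step 4: conclusion.}
For $\delta\ge0$ let $G_\delta=((1-\tau)Z-\delta\Phi)_+{\bf 1}_\Omega$. The function $(1-\tau)Z=Z-Z\circ\pi_r$ is odd under both $\pi_r$ and $\pi_\rho$. So $G_\delta$ is locally in $\mathcal H$. If $\delta>0$, it has bounded support by Step 2, hence $G_\delta\in\mathcal H$. Equation \eqref{eq:EL} gives
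$${\bf E}_0(Z,G_\delta)=0,\qquad {\bf E}_0(Z\circ\pi_r,G_\delta)=\int\square(V+W)\,\tau ZG_\delta .$$
Using $\square V\ge0$, \eqref{eq:defect} and \eqref{eq:barrier}, we find
$${\bf E}_0(G_\delta,G_\delta)\le\int W_\wedge\big(\tau(1-\tau^\eps)Z-\eps\delta\Phi\big)G_\delta+(1+\eps)\int_{|\zeta|<R}W(\zeta)\,\delta\Phi\, G_\delta .$$
By Lemma \ref{L:ES}, the left hand side is at least $\eps\int W_\wedge((1-\tau)Z-\delta\Phi)G_\delta$. Therefore
\begin{equation}\label{eq:key}
\int W_\wedge\big[\eps(1-\tau)-\tau(1-\tau^\eps)\big]ZG_\delta\le(1+\eps)\int_{|\zeta|<R}W(\zeta)\,\delta\Phi\, G_\delta .
\end{equation}
The square bracket is positive for $\tau<1$, by the strict convexity of $\tau^{1+\eps}$.

We now let $\delta\to0$. We have $\delta\Phi G_\delta\le G_0^2$. On $\Omega\cap\{|\zeta|<R\}$ we have $r'<r<R$, and monotonicity gives
$$G_0\le v(\zeta)\big(v(r',\rho')-v(R,\rho')\big).$$
The Poincar\'e inequality on $((0,R),r^\mu dr)$, for functions vanishing at $R$, yields
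$$\int_{|\zeta|<R}W(\zeta)G_0^2\le c\int_\Q Wv^2\int_\Q v_r^2<\infty .$$
By dominated convergence, the right hand side of \eqref{eq:key} tends to $0$. By monotone convergence on the left, $G_0=0$, that is, $\tau\ge1$.
\QED

\begin{Proposition}\label{P:nd}
The kernel of $\E$ in $X$ is spanned by $w_t$.
\end{Proposition}

\proof
H\"older's inequality and Lemma \ref{L:comp} give
$$\int Wf^2\le c\Big(\int_{W>l}Kv^q\Big)^{1-2/q}\|f\|^2+l\int f^2\qquad\text{for all $l>0$.}$$
Hence $\E$, with domain $X\cap L^2(m)$, is closed and bounded from below in $L^2(m)$. Let $\mathcal A$ be the associated self-adjoint operator. We have $\E(v)<0$, and $X\cap L^2(m)$ is dense in $X$. By \eqref{eq:index}, the negative spectrum of $\mathcal A$ thus consists of one simple eigenvalue $-\lambda$. Let $\psi$ be its normalized eigenfunction.

The quadratic form of $\mathcal A\otimes1+1\otimes\mathcal A+\lambda$ is
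$${\bf E}(F)=\int|\nabla F|^2-\big(\mathcal V(\zeta)+\mathcal V(\zeta')-\lambda\big)F^2,\qquad F\in\mathcal H .$$
It is nonnegative on the orthogonal complement of $\psi\otimes\psi$, and in particular on antisymmetric functions.

For antisymmetric $F$ put $F_1=\frac12(F\circ\pi_r-F)$ and $F_2=\frac12(F\circ\pi_r+F)$. Then $F_1$ is odd under $\pi_r$ and even under $\pi_\rho$, while $F_2$ has the opposite parities. Let $\overline{\mathcal V}$ be half the sum of the values of $\mathcal V$ at $\zeta,\zeta',\zeta_-,\zeta_+$. Folding the integral onto $\Omega$ gives
$$\tfrac14{\bf E}(F)=\int_\Omega|\nabla F_1|^2+|\nabla F_2|^2+(\lambda-\overline{\mathcal V})(F_1^2+F_2^2)-\square\mathcal V\,F_1F_2 .$$
Let $F^\sharp\in\mathcal H$ be the antisymmetric function whose components on $\Omega$ are $|F_1|$ and $|F_2|$. By Proposition \ref{P:lsm},
\begin{equation}\label{eq:sharp}
0\le{\bf E}(F^\sharp)\le{\bf E}(F).
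\end{equation}

Let $h$ belong to the kernel, and put $F=\psi\otimes h-h\otimes\psi$. Take $h_n\in X\cap L^2(m)$ with $h_n\to h$ in $X$, and put $F^n=\psi\otimes h_n-h_n\otimes\psi$. Then $\E(h_n)\to0$ and $-\lambda\int h_n\psi=\E(h_n,\psi)\to0$. Hence
$${\bf E}(F^n)=2\E(h_n)+2\lambda\Big(\int h_n\psi\Big)^2\to0 .$$
By \eqref{eq:sharp} and the Cauchy--Schwarz inequality for the nonnegative form ${\bf E}$, we get ${\bf E}((F^n)^\sharp,\varphi)\to0$ for every antisymmetric $\varphi\in\mathcal H$. Choose $\varphi$ with one component in $C_c^\infty(\Omega)$ and the other equal to zero. Since $F^n\to F$ in $L^2_{\rm loc}(\Q^2)$, we obtain
\begin{equation}\label{eq:system}
\big(-\Delta_m-\Delta_m'+\lambda-\overline{\mathcal V}\big)|F_1|=\tfrac12\,\square\mathcal V\,|F_2|\ \ge0
\end{equation}
in the sense of distributions on $\Omega$, where $\Delta_m'$ acts on $\zeta'$. The set $\Omega$ is connected, and the coefficients and $F$ are smooth there. By the strong maximum principle, $F_1$ either has no zero in $\Omega$ or vanishes identically.

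Suppose that the kernel has dimension at least two. Since $F_1$ depends linearly on $h$, we can choose $h\ne0$ such that $F_1$ vanishes at a given point of $\Omega$. Then $F_1\equiv0$. Equation \eqref{eq:system} and $\square\mathcal V>0$ give $F_2\equiv0$. So $F=0$, and $h$ is a multiple of $\psi$. This is impossible, because $\E(h)=0$ and $\E(\psi)<0$.
\QED

\section{Proof of Theorem \ref{T:1}}\label{S:T1}

We first prove Theorem \ref{T:model}. Denote by $s_0$ the given value of $s$. We keep $\mu,\alpha,\beta,q$ fixed and let $s$ vary in $[0,s_0]$, with $\sigma=D-q\rmH-s$. The conditions \eqref{eq:par} remain valid, and the space $X$ does not change. Let $\mathcal G$ be the set of pairs $(s,w)$ such that $w$ is a ground state for the parameter $s$.

Define $N_s:X\to X$ by $\langle N_s(w),f\rangle=\int g_s|w|^{q-2}wf$. We have $g_s\le g_{s_0}$. By H\"older's inequality for the measure $g_{s_0}dt\,d\omega$, both $N_s(w)$ and the derivative $N_s'(w)$ depend continuously on $(s,w)$, the latter in operator norm. The operator $N_s'(w)$ is self-adjoint and nonnegative. It is also compact, as one sees by approximating $w$ with bounded functions compactly supported in $\R\times I$.

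If $w$ is a ground state, then by \eqref{eq:index} and Proposition \ref{P:nd} the two largest eigenvalues of $N_s'(w)$ are $q-1$ and $1$. They are simple, with eigenfunctions $w$ and $w_t$.

\paragraph{Step 1: $\mathcal G$ is compact in $[0,s_0]\times X$.}
Let $(s,w)\in\mathcal G$, and let $\chi(t)$ be bounded, Lipschitz and zero for $t\le0$. The function $(\chi(t)-\chi(-t))w$ is odd in $t$, hence admissible in \eqref{eq:index}. Testing \eqref{eq:EL} with $\chi^2w$ gives $\|\chi w\|^2=\int g_sw^q\chi^2+\int(\chi')^2w^2$. Therefore
\begin{equation}\label{eq:tail}
(q-2)\int g_sw^q\chi^2\le\int(\chi')^2w^2 .
\end{equation}
Take $\chi=\min\{t_+,1\}$. By \eqref{eq:ray} with $t'=t-2$, evenness, \eqref{eq:tail} and H\"older's inequality,
$$\int g_sw^q\le c\int_{t>1}g_sw^q\le c\int_{0<t<1}w^2\le c\Big(\int g_sw^q\Big)^{2/q}.$$
So $\|w\|^2=\int g_sw^q$ is bounded on $\mathcal G$. It is bounded away from zero by the Sobolev inequality. Taking $\chi=\min\{t_+/T,1\}$ in \eqref{eq:tail}, we also get $\int_{|t|>T}g_sw^q\le cT^{-2}$.

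Let $(s_n,w_n)\in\mathcal G$. Up to a subsequence, $s_n\to s$ and $w_n\to w$ weakly and almost everywhere. The tail bound and \eqref{eq:dom}, used for $s_0$, show that $w$ solves \eqref{eq:EL} and that $\int g_{s_n}w_n^q\to\int g_sw^q$. Hence $\|w_n\|\to\|w\|$, and the convergence is strong. The properties defining a ground state pass to the limit.

\paragraph{Step 2: $\mathcal G$ is locally a graph over $s$.}
We first check that $N_s(\M)\subset\M$. For $v\in\M$ the function $Kv^{q-1}$ is nonnegative and nonincreasing in each variable, and
$$N_s(v)=\sum_{j\ge0}(\Gamma V)^j\,\Gamma(Kv^{q-1}),\qquad \Gamma=\int_0^\infty e^{l\Delta_m}\,dl.$$
The series converges in $X$ because $\beta<\rmH^2$. The semigroup $e^{l\Delta_m}$ is the product of two Bessel semigroups. Each of them preserves nonnegative nonincreasing functions, because one-dimensional diffusions are stochastically monotone. Multiplication by $V$ does the same, and the inclusion follows.

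Fix $(\bar s,\bar w)\in\mathcal G$. On the subspace $X_e$ of functions even in $t$, consider $T_s(w)=N_s(w)/\|N_s(w)\|$. The point $e=\bar w/\|\bar w\|$ is fixed by $T_{\bar s}$. The derivative $T_{\bar s}'(e)$ is $N_{\bar s}'(\bar w)$ followed by the orthogonal projection onto $\bar w^\perp$. Since $\bar w_t$ is odd, this operator has norm less than $1$ on $X_e$.

So, for $s$ near $\bar s$, the maps $T_s$ are uniform contractions of a small closed ball around $e$ into itself. The unique fixed point depends continuously on $s$. It belongs to $\M$, being the limit of the iterates of $e$. Exactly one positive multiple $w^s$ of it solves \eqref{eq:EL}.

By continuity, the third eigenvalue of $N_s'(w^s)$ is less than $1$ for $s$ near $\bar s$. By Lemma \ref{L:asy}, $w^s$ and $\partial_tw^s$ are eigenfunctions, with eigenvalues $q-1$ and $1$. These are therefore the two largest eigenvalues, and \eqref{eq:index} holds. Thus, near $(\bar s,\bar w)$, the set $\mathcal G$ is the graph of $s\mapsto w^s$.

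\paragraph{Step 3: the case $s=0$.}
Let $w$ be a ground state for $s=0$. Let $w_n$ be its projection, for each $t$, onto the first $n$ eigenfunctions of $P$. Put $f_n=\partial_\phi w_n$, so that $f_n\to w_\phi$ in $L^2$. Since $f_n=O(\sin2\phi)$, we have $f_n\in X_r$. Integration by parts gives
$$\int(Pw_n)^2=\int(\partial_\phi f_n)^2+\int\Big(\frac\mu{\cos^2\phi}+\frac\alpha{\sin^2\phi}\Big)f_n^2 .$$
Testing \eqref{eq:EL} with $Pw_n$, and recalling that $w$ is bounded, we obtain
$$\E(f_n)+\int\Big(\frac\mu{\cos^2\phi}+\frac\alpha{\sin^2\phi}\Big)f_n^2=(q-1)\int w^{q-2}(w_\phi-f_n)f_n\to0 .$$
The weight $\cos^{-2}\phi$ on $\R\times I$ corresponds to $r^{-2}$ on $\Q$. Lemma \ref{L:picone} and Fatou's lemma give $w_\phi=0$. Thus $w$ is a positive, even, decaying solution of $-w''+\nu^2w=w^{q-1}$ on $\R$, and there is only one such function.

\paragraph{Step 4: conclusion.}
By Steps 1 and 2, the number of ground states is finite and does not depend on $s\in[0,s_0]$. By Step 3 it is at most one. Theorem \ref{T:model} now follows from Lemmas \ref{L:comp} and \ref{L:min} and Proposition \ref{P:nd}.

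To deduce Theorem \ref{T:1}, put $v=|z|^{-b/2}u$ and
$$\mu=d-k-1,\qquad\alpha=k+a-1,\qquad\beta=\tfrac b2\big(2\rmH_a-\tfrac b2\big),\qquad\sigma=(\gamma-b)\tfrac q2 .$$
Then $D=d+a$, $\rmH=\rmH_a$, $\nu=\rmH_{a-b}$ and $s+\sigma=D-q\rmH$. The conditions \eqref{eq:par} follow from \eqref{eq:adm}, \eqref{eq:pos} and \eqref{eq:main}. As in \cite[Section 5]{CMN}, integration by parts gives
\begin{equation}\label{eq:transf}
\|u\|_{\mathcal D}^2=\int_{\R^d}|y|^a\big(|\nabla v|^2-\beta|z|^{-2}v^2\big)\,dz,
\end{equation}
and the integral in the denominator of \eqref{eq:S} becomes $\int|y|^{a-s}|z|^{-\sigma}|v|^q\,dz$. So, up to a constant factor, the problem for $S^{\rm cyl}_{a,b,\gamma}(q)$ is \eqref{eq:model}. The inversion identity in $ii)$ expresses the evenness of $w=|z|^{\rmH_{a-b}}U$ in $t$.
\QED

\section{Proofs of Theorems \ref{T:2} and \ref{T:3}}\label{S:T23}

\subsection{Proof of Theorem \ref{T:2}}

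Here $d\ge3$. The map $u\mapsto f=|y|^{a/2}|z|^{-b/2}u$ is an isomorphism of $\mathcal D$ onto $\mathcal D^{1,2}(\R^d)$. It transforms the quotient in \eqref{eq:S} into
\begin{equation}\label{eq:f}
\frac{\displaystyle\int_{\R^d}\big(|\nabla f|^2-A|y|^{-2}f^2-\beta|z|^{-2}f^2\big)\,dz}{\Big(\displaystyle\int_{\R^d}|y|^{-s_1}|z|^{-\sigma}|f|^q\,dz\Big)^{\frac2q}},\qquad A=-\tfrac a2\big(\tfrac a2+k-2\big),\quad s_1=d-q\rmH_{\gamma-b}.
\end{equation}
The hypotheses give $0\le s_1<\min\{2,k\}$, and either $A=0$ or $0<A<(k-2)^2/4$.

\paragraph{Proof of $i)$}
Let $f^*$ be the Steiner symmetrization of $|f|$, first in $x$ and then in $y$. All the weights in \eqref{eq:f} are nonincreasing in $|x|$ and $|y|$. So $f\mapsto f^*$ does not increase the quotient, and $S_{a,b,\gamma}(q)=S^{\rm cyl}_{a,b,\gamma}(q)$. Since $\sigma+\beta>0$, the quotient strictly decreases unless $|f|=f^*$. Extremals have constant sign, so they are cylindrically symmetric, and Theorem \ref{T:1} applies.

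\paragraph{Proof of $ii)$}
Expand $|z|^{-b/2}h$ in spherical harmonics in $x$ and in $y$. A coefficient $\hat h(r,\rho)$ of degrees $(i,j)$ satisfies
$$\E(\hat h)+\int\Big(\frac{i(i+d-k-2)}{r^2}+\frac{j(j+k-2)}{\rho^2}\Big)\hat h^2=0 .$$
If $i\ge1$, then $\hat h\in X_r$ and $i(i+d-k-2)\ge\mu$. If $j\ge1$, then $\hat h\in X_\rho$ and $j(j+k-2)\ge k-1\ge\alpha$. In both cases $\hat h=0$ by Lemma \ref{L:picone}. The case $i=j=0$ is part $iii)$ of Theorem \ref{T:1}.

\paragraph{Proof of $iii)$}
We show that every normalized minimizing sequence $f_n$ for \eqref{eq:f} is relatively compact up to dilations. The sequence $f_n^*$ is minimizing as well. Since $a\le0$, the functions $|y|^{-a/2}f_n^*$ need not be monotone, so we argue directly. The functions $f_n^*$ are nonincreasing along rays, hence $|y|^{-a/2}f_n^*$ satisfies \eqref{eq:ray} with $\rmH$ replaced by $\rmH_0$. This is all that the proof of Lemma \ref{L:comp} uses. So, after dilations and passing to a subsequence, $f_n^*$ converges strongly to a nontrivial symmetric decreasing function.

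Since both sequences are minimizing,
$$\beta\int|z|^{-2}\big((f_n^*)^2-f_n^2\big)\,dz\to0,\qquad \int|y|^{-s_1}|z|^{-\sigma}\big((f_n^*)^q-|f_n|^q\big)\,dz\to0 .$$
Write $|z|^{-2}$, or $|z|^{-\sigma}$, as a superposition of characteristic functions of balls $B_R$ centered at the origin. Each ball gives a nonnegative contribution, by the Hardy--Littlewood inequality. Hence, for some $R$ and along a subsequence,
$$\int_{B_R}f_n^2\,dz\ge c\quad\text{if $\beta>0$},\qquad\int_{B_R}|y|^{-s_1}|f_n|^q\,dz\ge c\quad\text{if $\sigma>0$}.$$
The corresponding embeddings of $\mathcal D^{1,2}(\R^d)$ are compact. For the second one, note that $\sigma>0$ means $q<2(d-s_1)/(d-2)$, and use Maz'ya's inequality, that is, \eqref{eq:S} with $a=b=\gamma=0$. Thus the weak limit of $f_n$ is not zero, and the Brezis--Lieb lemma gives strong convergence.

The rest is the argument of Bianchi and Egnell \cite{BE}. By minimality, $ii)$ and the compactness of the linearized potential, the second variation at $U$ is coercive on the orthogonal complement of the tangent space to $\mathcal Z$. A Taylor expansion proves $iii)$ when ${\rm dist}_{\mathcal D}(u,\mathcal Z)\le\delta\|u\|_{\mathcal D}$, for some small $\delta>0$. For the remaining $u$, the inequality follows by contradiction from the compactness just proved and from $i)$.
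\QED

\subsection{Proof of Theorem \ref{T:3}}

For $k=1$ and $a\ge1$, functions vanishing near $\{y=0\}$ are dense in $\mathcal D$. So $\mathcal D$ is the orthogonal sum of the spaces of functions living on the two half-spaces. Since $q>2$, the constant $S_{a,b,\gamma}(q)$ equals the infimum on one half-space, and every extremal vanishes on one of the two.

On a half-space, use \eqref{eq:transf} and Steiner symmetrization in $x$. Since $\sigma+\beta>0$, the quotient strictly decreases unless $|v|$ is already symmetric in $x$. Even reflection in $y$ multiplies the quotient by $2^{1-2/q}$. It therefore maps the extremals on the half-space onto the extremals for $S^{\rm cyl}_{a,b,\gamma}(q)$, and Theorem \ref{T:1} concludes the proof.
\QED

\appendix

\section{Examples}\label{A}

\noindent{\bf Example 1.}
Let $d\ge3$, $0\le s<k$, $\sigma\ge0$, $s+\sigma<2$ and $0\le\beta<\frac{(d-2)^2}4$, with $\sigma+\beta>0$. Put $q=\frac{2(d-s-\sigma)}{d-2}$. By Theorem \ref{T:2} with $a=0$, the sharp inequality
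$$S\Big(\int_{\R^d}\frac{|f|^q}{|y|^s|z|^\sigma}\,dz\Big)^{\frac2q}\le\int_{\R^d}\Big(|\nabla f|^2-\beta\frac{f^2}{|z|^2}\Big)dz$$
has exactly one extremal up to dilations and constant factors. It is nondegenerate, and the inequality is stable.

\bigskip
\noindent{\bf Example 2.}
Let $k\ge3$, $0<A<\frac{(k-2)^2}4$ and $0<\sqrt\beta<\frac{d-k}2+\big(\frac{(k-2)^2}4-A\big)^{1/2}$. By \eqref{eq:f} with $s_1=\sigma=0$, the same conclusions hold for the critical inequality with two Hardy potentials
$$S\Big(\int_{\R^d}|f|^{\frac{2d}{d-2}}\,dz\Big)^{\frac{d-2}d}\le\int_{\R^d}\Big(|\nabla f|^2-A\frac{f^2}{|y|^2}-\beta\frac{f^2}{|z|^2}\Big)dz .$$

\bigskip
\noindent{\bf Example 3.}
On the Heisenberg group $\mathbb C^n\times\R\ni(\xi,\tau)$, let $N=(|\xi|^4+\tau^2)^{1/4}$. Take $0\le\lambda<n^2$ and $0\le\theta<2$ with $\lambda+\theta>0$, and put $q=(2n+2-\theta)/n$. Consider the quotient
$$\int\Big(|\nabla_Hu|^2-\lambda\frac{|\xi|^2}{N^4}u^2\Big)\,d\xi\,d\tau\ \Big/\ \Big(\int\frac{|u|^q}{N^\theta}\,d\xi\,d\tau\Big)^{\frac2q},$$
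which contains the Hardy potential of \cite{GL}. For $u=v(\tau,|\xi|^2)$ we have $|\nabla_Hu|^2=4|\xi|^2|\nabla v|^2$. Among such functions, minimizers are even in $\tau$ by Steiner symmetrization. The problem then becomes \eqref{eq:model} with
$$\mu=0,\qquad\alpha=n,\qquad s=1,\qquad\sigma=\theta/2,\qquad\beta=\lambda/4.$$
By Theorem \ref{T:model}, in this class the minimizer exists and is unique up to dilations and constant factors, for every $n\ge1$.

\end{document}
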